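# A short proof of the grazing collision limit for the mollified Kac model of bosons, with a corrected limit equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Allemand–Toscani grazing collision limit for the mollified Kac model of Bose–Einstein particles. It consists of one pointwise inequality, one Gronwall estimate and one compactness argument. All the convergence and regularity assertions of their theorem follow, under weaker hypotheses. The limit equation printed in their theorem omits two terms created by the mollifier. We identify the correct equation and prove that the printed one fails for Gaussian initial data, for every mollifier.

## 1. Introduction

### The model

Fix $\delta,\kappa\ge0$ and a mollifier $\psi\in C_c^\infty(\mathbb R)$, with $\psi\ge0$ and $\int\psi=1$. For a finite measure $\mu$ on $\mathbb R$, write

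$$
\tilde\mu=\psi*\mu,\qquad \langle\mu,\phi\rangle=\int\phi\,d\mu,\qquad \hat\mu(\xi)=\langle\mu,e^{-i\xi v}\rangle .
$$

Primes always denote derivatives. A collision rotates $z=(v,w)$ into

$$
z_\theta=(v_\theta,w_\theta)=(v\cos\theta-w\sin\theta,\ v\sin\theta+w\cos\theta).
$$

For an even kernel $\beta\ge0$, the mollified Kac equation for bosons is

$$
\partial_tf(v)=\int_{-\pi/2}^{\pi/2}\!\int_{\mathbb R}\beta(\theta)\big[f(v_\theta)f(w_\theta)W_f(z)-f(v)f(w)W_f(z_\theta)\big]\,dw\,d\theta, \tag{1}
$$

where

$$
W_f(z)=1+\delta\tilde f(v)+\delta\tilde f(w)+\kappa\tilde f(v)\tilde f(w).
$$

Allemand and Toscani [1] display this model with $\kappa=\delta^2$, but define and construct its weak solutions with $\kappa=0$. The two versions coincide without the mollifier and differ with it. We treat all $\kappa\ge0$ together.

A family of kernels $\beta_\varepsilon$ is *grazing* if, as $\varepsilon\to0$,

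$$
\int_0^{\pi/2}\theta^2\beta_\varepsilon(\theta)\,d\theta\to1,\qquad \sup_{\theta>\theta_0}\beta_\varepsilon(\theta)\to0\quad\text{for every }\theta_0>0. \tag{2}
$$

Throughout, the initial datum $f_0$ is a nonnegative measure with finite mass $m>0$ and finite energy $E=\langle f_0,v^2\rangle$.

### Previous results

For the classical Kac equation ($\delta=\kappa=0$), the grazing limit is due to Toscani [8]. Fournier and Godinho [4] obtained an explicit rate, uniform in time. For the three-dimensional quantum equation, He, Lu and Pulvirenti [7] treat a semiclassical limit in which the quantum terms disappear. Gualdani, Pavlović, Toyota and Wynter [6] retain those terms and prove convergence of the operators on a fixed regular density.

For solutions of (1) with $\delta>0$, the only result and proof I know is the main theorem of [1] (§6, Theorem 10). It assumes that $f_0$ is a density with finite fourth moment, and that the kernels have a singularity $|\theta|^{-1-\nu}$ with $1<\nu<2$. It asserts parts (a) and (b) of Theorem 1 below on each interval $(0,T)$, and states that the limit solves

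$$
\partial_tg=Ag''+m\big(v(1+\delta\tilde g)g\big)',\qquad A=\langle g,v^2(1+\delta\tilde g)\rangle. \tag{3}
$$

All references to [1] are to its arXiv version; I have not compared the journal text.

### Results

Weak solutions are defined in §2. They include those of [1], and §4 proves that they exist.

**Theorem 1.** *Let $\beta_\varepsilon$ satisfy (2), and let $g^\varepsilon$ be any weak solution of (1) with kernel $\beta_\varepsilon$ and datum $f_0$. Every sequence $\varepsilon\to0$ has a subsequence along which the following hold, for some curve $(g_t)_{t\ge0}$ of nonnegative measures with mass $m$, energy $E$ and $g_0=f_0$.*

*(a) $\hat g^\varepsilon\to\hat g$ locally uniformly on $[0,\infty)\times\mathbb R$.*

*(b) If $\langle f_0,v^4\rangle<\infty$, then for every $T>0$ we have $\hat g\in L^\infty(0,T;W^{4,\infty}(\mathbb R))$, and $\partial_\xi^j\hat g^\varepsilon\rightharpoonup\partial_\xi^j\hat g$ weak-star in $L^\infty((0,T)\times\mathbb R)$ for $1\le j\le4$.*

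*(c) In Fourier form, and in the sense of distributions,*

$$
\partial_tg=(ag'-a'g+vbg)', \tag{4}
$$

*where*

$$
a(v)=\int w^2W_g(v,w)\,g(dw),\qquad b(v)=\int(W_g+2w\,\partial_wW_g)(v,w)\,g(dw).
$$

*For $\kappa=0$, with $\gamma=\langle g,\tilde g+2v\tilde g'\rangle$, this equation is*

$$
\partial_tg=Ag''+m\big(v(1+\delta\tilde g)g\big)'+\delta\big(E(\tilde gg'-\tilde g'g)+\gamma vg\big)'. \tag{5}
$$

Equation (5) is (3) with two extra terms. They cannot be dropped.

**Proposition 2.** *Let $\delta>0$ and $\kappa\ge0$, let $\psi$ be any mollifier, and let $f_0$ be the standard Gaussian. Then no subsequential limit of $g^\varepsilon$ solves (3) on any interval $(0,T)$.*

Thus the theorem of [1] is false as printed, under either reading of the model. Theorem 1 corrects the limit equation and keeps every other assertion.

For smooth, rapidly decaying $g$, both extra terms vanish when $\tilde g$ is replaced by $g$, since then $\gamma=\int(vg^2)'=0$. The unmollified equation derived formally in [1], and studied in [2], is therefore unaffected.

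### What is new in the proof

The argument of [1] builds cutoff solutions by trilinear Wild sums, computes the Fourier transform of the collision operator, and estimates its three parts to remove the cutoff. It then bounds moments of the cutoff solutions, transfers the bounds to the limit, and proves energy conservation separately. Finally it expands the Fourier operator again and runs a second compactness argument, involving products of derivatives of $\hat g^\varepsilon$.

Here we write (1) and (4) as a single equation, whose parameter is a finite measure $\sigma$ on $[0,\pi/2]$. Equation (1) corresponds to $\sigma=\theta^2\beta\,d\theta$, and (4) to the unit mass at $0$. This has three effects.

- The limit operator is the value at $\theta=0$ of a continuous function. Neither the explicit Fourier operator nor a third-order remainder is needed.
- One inequality (Lemma 3) gives meaning to the equation, equicontinuity in time, and the moment bound directly for non-cutoff solutions.
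- One stability statement (Proposition 5) gives both the grazing limit and the removal of the cutoff.

The proof also shows that finite energy suffices for (a) and (c), and that the shape of the angular singularity is irrelevant. It uses no result of [1]. Its tools are Taylor's formula, Gronwall's lemma, the Arzelà–Ascoli theorem, textbook facts on convergence of measures, and, for existence, the contraction principle.

Several ideas are borrowed. Combining moments with compactness, and pairing $\pm\theta$ to exploit the Lipschitz bound on $\tilde f$, come from [1]. Expanding test functions is standard in grazing limits [5, 9]. Encoding diffusion as an atom at the origin comes from the theory of infinitely divisible laws [3, Ch. XVII]. The integral equation in §4 goes back to Wild [10].

## 2. One equation for collisions and diffusion

Let $\mathcal M$ be the set of nonnegative measures on $\mathbb R$ with mass $m$ and energy at most $E$. Narrow convergence means convergence against bounded continuous functions.

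For $\mu\in\mathcal M$ we have $\|\tilde\mu^{(j)}\|_\infty\le m\|\psi^{(j)}\|_\infty$. Hence there is a constant $\Lambda$ with

$$
0\le W_\mu\le\Lambda,\qquad|\nabla W_\mu|\le\Lambda\qquad(\mu\in\mathcal M).
$$

This constant, and all constants $C$ below, depend only on $m,E,\delta,\kappa,\psi$.

For $\mu\in\mathcal M$, smooth $\phi$ and $z\in\mathbb R^2$, put

$$
F(\theta)=W_\mu(z_\theta)\big(\phi(v_\theta)-\phi(v)\big).
$$

Define $K_\mu\phi$ by the first equality below. The second is Taylor's formula, since $F(0)=0$.

$$
K_\mu\phi(\theta,z)=\int_{-1}^1(1-|s|)F''(s\theta)\,ds=
\begin{cases}\theta^{-2}\big(F(\theta)+F(-\theta)\big),&\theta>0,\\ F''(0),&\theta=0.\end{cases} \tag{6}
$$

The integral shows that $K_\mu\phi$ is continuous on $[0,\pi/2]\times\mathbb R^2$. It also shows that

$$
\mu_n\to\mu\text{ narrowly in }\mathcal M\quad\Longrightarrow\quad K_{\mu_n}\phi\to K_\mu\phi\text{ locally uniformly}. \tag{7}
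$$

Indeed, for each $j$ the functions $\tilde\mu_n^{(j)}=\psi^{(j)}*\mu_n$ converge pointwise and are uniformly Lipschitz, so they converge locally uniformly.

For a finite nonnegative measure $\sigma$ on $[0,\pi/2]$, of total mass $|\sigma|$, set

$$
Q_\sigma(\mu,\phi)=\iiint K_\mu\phi(\theta,z)\,\sigma(d\theta)\,\mu(dv)\,\mu(dw).
$$

By (10) below, this integral converges absolutely whenever $\phi''$ is bounded.

**Definition.** A *$\sigma$-solution* is a narrowly continuous curve $g:[0,\infty)\to\mathcal M$ such that

$$
\langle g_t,\phi\rangle=\langle f_0,\phi\rangle+\int_0^tQ_\sigma(g_s,\phi)\,ds \tag{8}
$$

for all $t\ge0$ and all $\phi(v)=e^{-i\xi v}$, $\xi\in\mathbb R$. A *weak solution of (1)* is a $\sigma$-solution for $\sigma=\theta^2\beta(\theta)\,d\theta$.

This is the usual weak form. Test (1) against $\phi$ and substitute $(z,\theta)\mapsto(z_\theta,-\theta)$ in the gain term. The result is $\iiint\beta(\theta)F(\theta)f(v)f(w)$, which becomes $Q_\sigma(f,\phi)$ on pairing $\theta$ with $-\theta$.

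For $\kappa=0$, the Fourier equation of [1, §4] is (8) with $\tilde g$ expressed by Fourier inversion, its singular angular integral being read with the same pairing. The solutions constructed there are locally uniform limits of Fourier transforms of curves in $\mathcal M$. By Lévy's continuity theorem and Fatou's lemma, they are weak solutions in our sense.

## 3. Proof of Theorem 1

### The pointwise inequality

**Lemma 3.** *For $\mu\in\mathcal M$, smooth $\phi$ and $0\le\theta\le\pi/2$,*

$$
|K_\mu\phi(\theta,z)|\le2\Lambda|z|\,|w\phi'(v)|+\Lambda\sup_{|x|\le|z|}\big(|z|^2|\phi''(x)|+|z|\,|\phi'(x)|\big). \tag{9}
$$

*Proof.* By continuity we may assume $\theta>0$. Let $S$ be the supremum in (9). We have

$$
\tfrac{d}{ds}\phi(v_s)=-w_s\phi'(v_s),\qquad \tfrac{d^2}{ds^2}\phi(v_s)=w_s^2\phi''(v_s)-v_s\phi'(v_s).
$$

Since $|z_s|=|z|$, it follows that $\phi(v_{\pm\theta})-\phi(v)=\mp\theta w\phi'(v)+r_\pm$ with $|r_\pm|\le\theta^2S/2$. Therefore

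$$
F(\theta)+F(-\theta)=-\theta w\phi'(v)\big(W_\mu(z_\theta)-W_\mu(z_{-\theta})\big)+W_\mu(z_\theta)r_++W_\mu(z_{-\theta})r_- .
$$

Now use $|z_\theta-z_{-\theta}|\le2\theta|z|$ and the bounds on $W_\mu$. ∎

Put $\omega(v)=1+v^2$ and $N(\phi)=|\phi'(0)|+\|\phi''\|_\infty$. We have $|\phi'|\le N(\phi)\sqrt\omega$ and $1+|z|^2\le\omega(v)\omega(w)$, so (9) gives

$$
|K_\mu\phi(\theta,z)|\le4\Lambda N(\phi)\,\omega(v)\omega(w). \tag{10}
$$

Consequently, **(8) holds for every smooth $\phi$ with $\phi''$ bounded.** For $\phi\in C_c^\infty$, this follows from Fourier inversion and Fubini's theorem, because $N(e^{-i\xi v})=|\xi|+\xi^2$. In general, take $\phi_k(v)=\chi(v/k)\phi(v)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then $\sup_{k\ge1}N(\phi_k)<\infty$, and at each point $K_\mu\phi_k=K_\mu\phi$ for large $k$. Dominated convergence applies.

In particular, every $\sigma$-solution has energy exactly $E$, because

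$$
Q_\sigma(\mu,v^2)=0. \tag{11}
$$

Indeed, for $\phi=v^2$ the symmetry of $W_\mu$ gives

$$
K_\mu\phi(\theta,v,w)+K_\mu\phi(\theta,w,v)=\theta^{-2}\sum_\pm W_\mu(z_{\pm\theta})\big(|z_{\pm\theta}|^2-|z|^2\big)=0,
$$

and the left side also vanishes at $\theta=0$ by continuity.

### The moment bound

**Lemma 4.** *For $\lambda>0$, let $p_\lambda(v)=v^4/(1+\lambda v^2)$. Every $\sigma$-solution satisfies*

$$
\langle g_t,1+p_\lambda\rangle\le e^{C|\sigma|t}\langle f_0,1+p_\lambda\rangle,
$$

*with $C$ independent of $\lambda$ and $\sigma$.*

*Proof.* Write $p=p_\lambda$, $y=\lambda v^2$ and $h=v^2/(1+y)$. Then $p=v^2h$, and

$$
|p'|=\frac{4+2y}{1+y}\,|v|h\le4|v|h,\qquad 0\le p''=\frac{12+6y+2y^2}{(1+y)^2}\,h\le12h .
$$

Since $h\le1/\lambda$, we may use $p$ in (8). Since $h$ increases with $|v|$, the supremum in (9) is at most

$$
16\,p(|z|)\le32\big(p(v)+p(w)\big).
$$

Both $|vp'(v)|$ and $|p'(v)|$ are at most $4(1+p(v))$. With $|z|\le|v|+|w|$, this gives

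$$
|z|\,|wp'(v)|\le4(|w|+w^2)\big(1+p(v)\big).
$$

Integrating (9), we obtain $|Q_\sigma(\mu,p)|\le C|\sigma|\langle\mu,1+p\rangle$ for all $\mu\in\mathcal M$. Apply Gronwall's lemma to (8). ∎

Letting $\lambda\downarrow0$ has two consequences. First, by monotone convergence,

$$
\langle g_t,1+v^4\rangle\le e^{C|\sigma|t}\langle f_0,1+v^4\rangle. \tag{12}
$$

Second, $v^2\le2\lambda p_\lambda(v)$ when $\lambda v^2\ge1$, so

$$
\int_{\lambda v^2\ge1}v^2\,g_t(dv)\le2e^{C|\sigma|t}\langle f_0,\lambda+\lambda p_\lambda\rangle\xrightarrow[\lambda\to0]{}0 . \tag{13}
$$

This limit needs only finite energy, since $\lambda p_\lambda\le v^2$ and $\lambda p_\lambda\to0$ pointwise.

### Compactness

**Proposition 5.** *Let $\sigma_n\to\sigma$ narrowly, and let $g^n$ be $\sigma_n$-solutions. Along a subsequence, $\hat g^n\to\hat g$ locally uniformly on $[0,\infty)\times\mathbb R$, where $g$ is a $\sigma$-solution.*

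*Proof.* The masses $|\sigma_n|$ are bounded. By the definition of $\mathcal M$, (8) and (10),

$$
|\hat g^n|\le m,\qquad|\partial_\xi\hat g^n|\le\sqrt{mE},\qquad|\partial_t\hat g^n|\le C|\sigma_n|(|\xi|+\xi^2).
$$

The Arzelà–Ascoli theorem gives a locally uniformly convergent subsequence. By Lévy's theorem and Fatou's lemma, its limit is the Fourier transform of a narrowly continuous curve $g$ in $\mathcal M$, and $g^n_t\to g_t$ narrowly for every $t$.

Fix $t$ and $\phi=e^{-i\xi v}$. The tail bound (13) is uniform in $n$, so $\omega g^n_t\to\omega g_t$ narrowly. Hence

$$
\nu_n:=\sigma_n\otimes\omega g^n_t\otimes\omega g^n_t\ \longrightarrow\ \nu:=\sigma\otimes\omega g_t\otimes\omega g_t\qquad\text{narrowly}.
$$

The functions $H_n=K_{g^n_t}\phi/(\omega(v)\omega(w))$ are uniformly bounded by (10). By (7), they converge locally uniformly to the continuous function $H=K_{g_t}\phi/(\omega(v)\omega(w))$. Since $(\nu_n)$ is tight, $\int|H_n-H|\,d\nu_n\to0$. Thus

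$$
Q_{\sigma_n}(g^n_t,\phi)=\int H_n\,d\nu_n\longrightarrow\int H\,d\nu=Q_\sigma(g_t,\phi).
$$

By (10), these quantities are bounded uniformly in $n$ and $t$. So (8) passes to the limit by dominated convergence. ∎

### Conclusion

By (2), the measures $\theta^2\beta_\varepsilon\,d\theta$ converge narrowly to the unit mass $\sigma_0$ at $0$. Proposition 5 gives (a), with $g$ a $\sigma_0$-solution. In particular, $g$ has mass $m$, energy $E$ and initial value $f_0$.

If $\langle f_0,v^4\rangle<\infty$, then (12) bounds $\partial_\xi^j\hat g^\varepsilon$ and $\partial_\xi^j\hat g$ uniformly on $(0,T)\times\mathbb R$ for $0\le j\le4$. By (a), these derivatives converge in distributions. A bounded sequence in $L^\infty$ that converges in distributions converges weak-star. This proves (b).

For (c), evaluate (6) at $\theta=0$ by the product rule, writing $W=W_g$:

$$
F''(0)=W\big(w^2\phi''(v)-v\phi'(v)\big)+2\big(w^2\partial_vW-vw\,\partial_wW\big)\phi'(v).
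$$

Integrating against $g(dv)\,g(dw)$ gives

$$
Q_{\sigma_0}(g,\phi)=\big\langle g,\ a\phi''+(2a'-vb)\phi'\big\rangle .
$$

So (8) is the weak form of $\partial_tg=(ag)''-((2a'-vb)g)'$, which is (4). It holds both for exponentials and for $\phi\in C_c^\infty$. When $\kappa=0$,

$$
a=A+\delta E\tilde g,\qquad b=m(1+\delta\tilde g)+\delta\gamma,
$$

and (4) becomes (5). Theorem 1 is proved. ∎

## 4. Existence of weak solutions

**Proposition 6.** *If $\int_0^{\pi/2}\theta^2\beta\,d\theta<\infty$, then (1) has a weak solution with datum $f_0$.*

*Proof.* By Proposition 5, applied to the kernels $\min(\beta,n)$, we may assume that $\beta$ is bounded.

Let $X$ be the Banach space of signed measures with norm $\|\mu\|_X=\int\omega\,d|\mu|$. The set $\mathcal M$ is closed, bounded and convex in $X$. Let $Q^+(\mu)$ and $Q^-(\mu)$ be the images of the measure

$$
\beta(\theta)W_\mu(z_\theta)\,d\theta\,\mu(dv)\,\mu(dw),\qquad|\theta|\le\pi/2,
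$$

under $(\theta,z)\mapsto v_\theta$ and $(\theta,z)\mapsto v$, respectively. Then $Q=Q^+-Q^-$ satisfies $\langle Q(\mu),\phi\rangle=Q_\sigma(\mu,\phi)$ for $\sigma=\theta^2\beta\,d\theta$.

We have $\omega(v_\theta)\le\omega(v)\omega(w)$ and $\|\tilde\mu\|_\infty\le\|\psi\|_\infty\|\mu\|_X$. Hence $Q$ is a finite sum of bounded multilinear expressions in $\mu$, and is Lipschitz on $\mathcal M$.

For $\mu\in\mathcal M$, the measure $Q(\mu)$ has zero mass and, by (11), zero energy. Also $Q^-(\mu)\le c\mu$, where $c=1+m\Lambda\|\beta\|_{L^1}$. Therefore $P(\mu)=\mu+Q(\mu)/c$ maps $\mathcal M$ into itself, with some Lipschitz constant $L>0$.

By convexity, the map

$$
g\longmapsto\Big(t\mapsto e^{-ct}f_0+\int_0^tce^{-c(t-s)}P(g_s)\,ds\Big)
$$

preserves the set of norm-continuous curves in $\mathcal M$. It contracts the complete metric $\sup_{t\ge0}e^{-2cLt}\|g_t-\bar g_t\|_X$ by a factor $1/2$. Its fixed point satisfies $\partial_tg=Q(g)$ and $g_0=f_0$. ∎

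## 5. Proof of Proposition 2

Let $f_0=M=(2\pi)^{-1/2}e^{-v^2/2}$, so that $m=E=1$. Put $u=\psi*M$, a positive Schwartz function of integral $1$.

After a further extraction, any subsequential limit $g$ is one given by Theorem 1, so it solves (4). Suppose that it also solves (3) on $(0,T)$. Then the right sides of (3) and (4), tested against any $\phi\in C_c^\infty$, agree for almost every $t\in(0,T)$.

By (13), $t\mapsto\omega g_t$ is narrowly continuous. The limit argument of Proposition 5 then shows that both tested right sides are continuous in $t\ge0$. They therefore agree at $t=0$:

$$
(aM'-a'M+vbM)'=\big(AM'+v(1+\delta u)M\big)' .
$$

The expressions inside the outer derivatives vanish at infinity, so they are equal. Dividing by $M$ and using $M'=-vM$, we get

$$
a'=v\,(b-a+A-1-\delta u). \tag{14}
$$

Since $W_M(v,w)$ is affine in $u(v)$, so are $a(v)$ and $b(v)$. In particular,

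$$
a=A+Bu,\qquad B=\int w^2\big(\delta+\kappa u(w)\big)M(w)\,dw>0 .
$$

Thus (14) has the form $u'=v(\alpha+\rho u)$ for real constants $\alpha,\rho$. Letting $v\to\infty$ gives $\alpha=0$. So $u$ is a centred Gaussian density, and

$$
\hat\psi(\xi)=\hat u(\xi)/\hat M(\xi)=e^{-s\xi^2}
$$

for some real $s$. If $s\le0$, this contradicts the Riemann–Lebesgue lemma. If $s>0$, then $\psi$ is a Gaussian, contradicting its compact support. ∎

**Remark.** The discrepancy is visible in [1] itself. The Taylor expansion in its §6 contains the integral

$$
\int\hat\psi(\eta)\big((\eta-\xi)^2-\eta^2\big)\hat g(\xi-\eta)\hat g(\eta)\,d\eta .
$$

If $\hat\psi$ is replaced by $1$, this vanishes by the symmetry $\eta\leftrightarrow\xi-\eta$. With a mollifier, it equals $-2\pi$ times the Fourier transform of $(\tilde gg'-\tilde g'g)'$. Up to a constant factor, this is the first extra term in (5), and it has no counterpart in (3).
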